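# A short proof of the classification of dp-minimal profinite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Clausen's classification of dp-minimal profinite groups. The structure theorem is proved without Zelmanov's theorem or the classification of finite simple groups. For the converse we choose a rapidly decreasing chain of subgroups. One ultrametric identity then gives both quantifier elimination and a linear bound on the number of types.

## 1. Introduction

Let $G$ be a profinite group with a fundamental system $(K_i)_{i\in I}$ of open subgroups. Following Macpherson and Tent [MT], regard $(G,I)$ as a two-sorted structure with the group operations, the relation $x\in K_i$, and the order $i\le j\iff K_i\supseteq K_j$. Call it *dp-minimal* if it is NIP and the sort $G$ has dp-rank at most one. The main theorem of [C] is the following.

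**Theorem (Clausen).**

1. If $(G,I)$ is dp-minimal, then $G$ has an open abelian subgroup isomorphic to
$$\mathbb F_p^{\,\omega}\ \text{ for some prime }p,\qquad\text{or}\qquad\prod_p\bigl(\mathbb Z_p^{\alpha_p}\times A_p\bigr),$$
where each $\alpha_p<\omega$ and each $A_p$ is a finite abelian $p$-group.
2. Every group of either form has a fundamental system of open subgroups for which it is dp-minimal.

Both parts are trivial for finite groups, so we assume that the profinite groups in question are infinite.

### Previous work

The only previous proof I know is Clausen's. For part 1 it uses Shelah's definable envelopes and Zelmanov's theorem that an infinite compact group has an infinite abelian subgroup [Z]. The latter depends on the classification of finite simple groups and on the methods of the restricted Burnside problem.

For part 2 it quotes Maalouf [M] for $\mathbb F_p^\omega$. The other groups require a long analysis of systems of linear congruences, Simon's theorem on monotone relations [S2], and a case analysis of mutually indiscernible sequences.

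Later preprints of Stonestrom [St] and Wagner [W] address virtual nilpotence of arbitrary dp-minimal groups. They use the theory of f-generic types and do not concern part 2.

### What is new

- Part 1 is derived from a short lemma on boundaries and a textbook argument about finite $p$-groups (§2).
- Part 2 is proved for both families at once (§3). We solve no systems of congruences and use no indiscernible sequences.
- The structures we construct satisfy a quantitative form of dp-minimality: $n$ instances of finitely many fixed formulas in one free variable realize only $O(n)$ patterns of truth values.

Sections 2 and 3 are the whole proof, and they use no result of [C], [M], [Z], [St] or [W]. For the second family, Clausen also treats all fundamental chains of subgroups $nA$. The theorem needs only one chain, and we exploit this freedom. As a complement, §4 adapts the method to arbitrary chains in $\mathbb Z$ and recovers the second theorem of the introduction of [C].

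Several ideas are borrowed. Finite-boundary arguments come from dp-minimal ordered groups and fields [S2, JSW, J]. Our colours are analogues of angular components [P], and choosing a nearest centre is standard in valued fields. For proving dp-minimality by counting types, and for counting with balls, see [DGL, ADHMS]. The last two paragraphs of §2 follow Clausen's treatment of the abelian case.

### Standard facts

We use profinite Sylow theory and Pontryagin duality [RZ], and the following textbook model theory. For (F1)–(F3) see [S1, Chapters 2 and 4]. An *instance* of $\varphi(x,\bar y)$ is a set defined by some $\varphi(x,\bar b)$.

**(F1)** A sort has dp-rank at most one if and only if no two formulas $\varphi(x,\bar y),\psi(x,\bar z)$, with $x$ a single variable of that sort, have an $n$-grid for every $n$. An *$n$-grid* (a finite ict-pattern) consists of instances $X_1,\dots,X_n$ of $\varphi$, instances $Y_1,\dots,Y_n$ of $\psi$, and points $x_{st}$ such that
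$$x_{st}\in X_{s'}\iff s=s',\qquad x_{st}\in Y_{t'}\iff t=t'.$$

**(F2)** It suffices to check NIP for formulas $\varphi(x,\bar y)$ in which $x$ is a single variable, of any sort.

**(F3)** (Baldwin–Saxl.) For a uniformly definable family of subgroups in an NIP structure, there is $h$ such that every finite intersection of members is the intersection of at most $h$ of them.

**(F4)** Let $\Gamma=\omega\cup\{\infty\}$, with $\infty+e=\infty$. Every relation definable in $(\Gamma,<)$ is a Boolean combination of inequalities $\alpha>\beta+e$, where $e\in\omega$ and $\alpha,\beta$ are variables or constants. This is quantifier elimination for $(\omega,<,0,\mathrm{succ})$, with a top point added.

## 2. Proof of part 1

Let $(G,I)$ be dp-minimal.

**Lemma 1.** *For each formula $\varphi(x,\bar y)$, with $x$ ranging over $G$, there is $N$ such that every closed instance of $\varphi$ has fewer than $N$ boundary points. In particular, a closed instance with at least $N$ elements has nonempty interior.*

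*Proof.* Let $a_1,\dots,a_n$ be distinct boundary points of a closed instance $X$. Choose $L_1$ in the fundamental system so that the cosets $a_sL_1$ are disjoint. Given $L_t$, pick $x_{st}\in a_sL_t\setminus X$ for each $s$. Since $X$ is closed, there is $L_{t+1}\le L_t$ in the system such that all the cosets $x_{st}L_{t+1}$ miss $X$. As $a_s\in X$, we get
$$x_{st}\in a_sL_1\cap\bigl(XL_t\setminus XL_{t+1}\bigr).$$
The sets $a_sL_1$ are pairwise disjoint, and so are the sets $XL_t\setminus XL_{t+1}$. This is an $n$-grid for two formulas that depend only on $\varphi$, so (F1) bounds $n$. ∎

In particular, **every closed definable subgroup is finite or open.**

**Lemma 2.** *$G$ contains arbitrarily large finite sets of pairwise commuting elements.*

*Proof.* If $G$ does not have finite exponent, take powers of a suitable element. So suppose it does. Only finitely many primes then divide the orders of its finite quotients, so some Sylow pro-$p$ subgroup $P$ is infinite. Let $q$, a power of $p$, be the exponent of $P$.

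We claim that $C_G(g)$ is open for every $g\in P$. If not, $C_G(g)$ is finite, so the conjugacy class of $g$ is infinite. This class is compact and definable. By Lemma 1 it contains a coset of an open subgroup, say of index $d$. Hence in every finite continuous quotient $\bar G$ the class of $\bar g$ has at least $|\bar G|/d$ elements, that is,
$$|C_{\bar G}(\bar g)|\le d.$$

Let $M$ be a maximal abelian normal subgroup of the finite $p$-group $\bar P$. Write $M$ additively, and let $\sigma$ be conjugation by $\bar g$ on $M$. Since $(\sigma-1)^q\equiv\sigma^q-1=0\pmod p$, we have
$$(\sigma-1)^{q^2}M\subseteq p^qM=0.$$
The kernel of $\sigma-1$ has at most $d$ elements, so $|M|\le D:=d^{q^2}$. A maximal abelian normal subgroup of a finite $p$-group is its own centralizer. Thus $\bar P/M$ embeds in $\operatorname{Aut}(M)$, and $|\bar P|\le D\cdot D!$. This bound is independent of the quotient, which is impossible because $P$ is infinite. The claim follows.

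Now, given $g_1,\dots,g_n\in P$, the group $P\cap C_G(g_1,\dots,g_n)$ is infinite. Choose a new element $g_{n+1}$ in it and continue. ∎

**Proof of part 1.** By (F3), the centralizers $C_G(X)$ of finite sets $X$ are instances of one formula. So are the closed subgroups $C_G(C_G(X))$. Take $N$ from Lemma 1 for the latter formula, and take a commuting set $X$ of size $N$. The group $H=C_G(C_G(X))$ contains $X$, so it is open. It lies in $C_G(X)$, because $X\subseteq C_G(X)$, so it is abelian.

Next, $G$ has only countably many open subgroups. Indeed, by (F3), finite intersections of groups $K_i$ of index at most $n$ have index at most $n^h$. So the intersection of all such $K_i$ is open. As $n$ varies, these intersections form a countable base at the identity.

The subgroups $H[p]=\{x\in H:px=0\}$ and $pH$ are closed and definable. If some $H[p]$ is infinite, it is open. Its Pontryagin dual is then a countably infinite $\mathbb F_p$-vector space, so $H[p]\cong\mathbb F_p^\omega$.

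Otherwise every $pH\cong H/H[p]$ is infinite, hence open. Write $H=\prod_pH_p$ as the product of its Sylow subgroups. Each $H_p/pH_p$ is finite, and representatives of its elements generate a dense, compact $\mathbb Z_p$-submodule of $H_p$. Thus $H_p$ is a finitely generated $\mathbb Z_p$-module, and so it has the form $\mathbb Z_p^{\alpha_p}\times A_p$. ∎

## 3. Proof of part 2

### 3.1. The chain

Let $A$ be a group of either form. We choose:

- a ring $R\in\{\mathbb F_p,\mathbb Z\}$ acting on $A$;
- a torsion-free $R$-module $Z$ with $Z/mZ$ finite for all nonzero $m\in R$;
- a fundamental system $A=B_0>B_1>\cdots$, with surjective homomorphisms $\rho_i:B_i\to Z$.

They will satisfy two conditions.

**(A)** $|B_i:B_{i+1}|\to\infty$.

**(B)** For each nonzero $m\in R$ there is $k(m)$ such that, for all $i\ge k(m)$, multiplication by $m$ is injective on $B_i$ and
$$B_{i+1}\subseteq mB_i=\rho_i^{-1}(mZ).$$

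If $A=\mathbb F_p^\omega$, take $R=\mathbb F_p$ and $Z=0$, and let $B_i$ consist of the sequences whose first $i^2$ coordinates vanish.

Otherwise take $R=\mathbb Z$, and write $A=Z\times T$ with $Z=\prod\mathbb Z_p^{\alpha_p}$ and $T=\prod A_p$. The subgroups $nA$ form a fundamental system of the infinite group $A$. So we can choose $n_0=1$ and positive multiples $n_{i+1}$ of $(i+1)!\,n_i$ with $|n_iA:n_{i+1}A|\ge i+2$. Put
$$B_i=n_iA,\qquad \rho_i(n_iz,n_it)=z.$$
For fixed $m$ and large $i$, the integer $m$ divides $n_{i+1}/n_i$, and $n_i$ kills every $A_p$ with $p\mid m$. Multiplication by $m$ is then bijective on $n_iT$, and (B) follows.

### 3.2. Values and colours

Put $B_\infty=0$ and $v(y)=\max\{i\in\Gamma:y\in B_i\}$. A *ball* is a coset of some $B_i$ with $i\in\Gamma$. Any two balls are nested or disjoint.

Fix a nonzero $m\in R$. For $i\ge k(m)$, the map $\rho_i$ induces a surjective homomorphism $\lambda_{i,m}:B_i/B_{i+1}\to Z/mZ$. For $i<k(m)$, put $\lambda_{i,m}=0$. Define the *colour* of $y$ by
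$$\chi_m(y)=\lambda_{v(y),m}\bigl(y+B_{v(y)+1}\bigr)\quad(y\ne0),\qquad\chi_m(0)=0.$$
Each $\chi_m$ takes finitely many values.

**Lemma 3 (nearest centre).** *Suppose $v(u-c)\ge v(u-c')$. Put $\gamma=v(u-c)$ and $\delta=v(c-c')$. Then $v(u-c')=\min(\gamma,\delta)$, and*
$$\chi_m(u-c')=\begin{cases}\chi_m(u-c)&\text{if }\gamma<\delta,\\ \chi_m(u-c)+\chi_m(c-c')&\text{if }\gamma=\delta,\\ \chi_m(c-c')&\text{if }\gamma>\delta.\end{cases}$$

*Proof.* Put $i=v(u-c')\le\gamma$. The ultrametric inequality gives $\delta\ge i\ge\min(\gamma,\delta)$, so $i=\min(\gamma,\delta)$. If $i<\infty$, apply $\lambda_{i,m}$ to $u-c'=(u-c)+(c-c')$. If $i=\infty$, all three differences are zero. ∎

### 3.3. Quantifier elimination

A *term* is an $R$-linear combination of group variables plus a constant from $A$. A *value term* is a variable or constant of sort $\Gamma$, or $v(t)$ for a term $t$. A *basic formula* is a Boolean combination of conditions of three kinds:
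$$t\in U\quad(U\subseteq A\text{ clopen}),\qquad\chi_m(t)=z,\qquad\alpha>\beta+e.$$
Here $t$ is a term, $z\in Z/mZ$, $\alpha$ and $\beta$ are value terms, and $e\in\omega$.

Let $\mathcal A$ be the two-sorted structure $(A,\Gamma)$ with all these relations. The structure $(A,(B_i)_{i<\omega})$ is definable in $\mathcal A$. By (F4), any $(\Gamma,<)$-definable relation between value terms is basic. This includes $t=0$, which says $v(t)=\infty$.

**Lemma 4 (common coefficient).** *Given finitely many basic formulas and a group variable $x$, there are nonzero $r,M\in R$ and terms $t_1,\dots,t_n$ not involving $x$ with the following property. Each formula is equivalent to a basic formula in which $x$ occurs only in clopen conditions $x\in U$ and in the expressions $v(rx-t_l)$ and $\chi_M(rx-t_l)$.*

*Proof.* Let $s,m,M$ be nonzero, with $sm\mid M$. We first recover $v(y)$ and $\chi_m(y)$ from $v(sy)$, $\chi_M(sy)$ and finitely many clopen conditions on $y$.

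Take $k\ge k(s),k(m),k(M)$. Outside $B_k$, both $v$ and $\chi_m$ are constant on cosets of $B_k$. So let $y\in B_k$, and put $i=v(sy)\ge k$. If $i=\infty$, then $y=0$. Otherwise (B) gives
$$y\in B_i\iff sy\in sB_i\iff\rho_i(sy)\in sZ,$$
and $\chi_M(sy)$ decides the last condition.

- If $y\in B_i$, then $v(y)=i$. The colour $\chi_M(sy)$ determines $s\rho_i(y)$ modulo $smZ$. As $Z$ is torsion-free, it determines $\chi_m(y)$.
- If $y\notin B_i$, then $i>k$ and $sy\in B_i\subseteq MB_{i-1}\subseteq smB_{i-1}$. Cancelling $s$ gives $y\in mB_{i-1}$. So $v(y)=i-1$ and $\chi_m(y)=0$.

Thus, by a finite case distinction, we can trade $v(t)$ and $\chi_m(t)$ for $v(st)$ and $\chi_M(st)$ in any basic formula.

Let $r$ be the product of all nonzero coefficients of $x$ in the given formulas. Let $M$ be $r$ times the product of all moduli $m$ that occur. Make the trade for each term $ax+t$ with $a\ne0$, using $s=r/a$.

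Finally, a clopen set $U$ is a union of cosets of some $B_j$ with $j<\omega$. So $ax+t\in U$ depends only on the cosets of $x$ and $t$, and is a Boolean combination of clopen conditions on $x$ and on $t$ separately. ∎

**Proposition 5.** *Every formula is equivalent in $\mathcal A$ to a basic formula.*

*Proof.* We remove one existential quantifier from a basic formula. A variable of sort $\Gamma$ occurs only in inequalities between value terms, so (F4) removes it.

For a group variable, Lemma 4 reduces us to formulas $\exists x\,(x\in U\wedge\psi(rx))$, or equivalently $\exists u\,(u\in rU\wedge\psi(u))$. For large $i$, the set $U$ is a union of cosets of $B_i$, and $rB_i\supseteq B_{i+1}$. Hence $u\in rU$ is a finite disjunction of conditions $v(u-a)>i$ with $a\in A$. It therefore suffices to treat $\exists u\,\theta$, where $\theta$ is basic and involves $u$ only through $v(u-t_l)$ and $\chi_M(u-t_l)$ for $1\le l\le n$.

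Split into finitely many cases, according to an index $l$ maximizing $v(u-t_l)$ and the colour $z=\chi_M(u-t_l)$. Write $\gamma$ for $v(u-t_l)$. Lemma 3 turns $\theta$ into a basic formula $\theta_{l,z}(\gamma)$ not involving $u$. Thus
$$\exists u\,\theta\iff\bigvee_{l,z}\exists\gamma\,\bigl(E_{l,z}(\gamma)\wedge\theta_{l,z}(\gamma)\bigr),$$
where $E_{l,z}(\gamma)$ says that some $u$ satisfies
$$v(u-t_l)=\gamma,\qquad\chi_M(u-t_l)=z,\qquad v(u-t_j)\le\gamma\ \text{ for all }j.$$
Since we can already remove $\exists\gamma$, it remains to see that $E_{l,z}$ is basic.

For $\gamma=\infty$ it says $z=0$. For finite $\gamma$ it says that the fibre $\lambda_{\gamma,M}^{-1}(z)$ has an element other than the cosets $t_j-t_l+B_{\gamma+1}$, $1\le j\le n$. For all large $\gamma$ this is true, because by (A) the fibre has $|B_\gamma:B_{\gamma+1}|/|Z:MZ|>n$ elements. For each of the finitely many remaining $\gamma$, it depends only on the cosets $t_j+B_{\gamma+1}$, and so is a Boolean combination of clopen conditions. ∎

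### 3.4. Counting

**Proposition 6.** *Fix finitely many formulas $\varphi(x,\bar y)$ of $\mathcal A$, where $x$ is a single variable of either sort. As $x$ varies, any $n\ge1$ instances of these formulas realize only $O(n)$ patterns of truth values.*

*Proof.* We may assume that the formulas are basic. If $x$ ranges over $\Gamma$, the instances are Boolean combinations of $O(n)$ initial segments, and the claim is clear.

Let $x$ range over $A$. Apply Lemma 4 and put $u=rx$. The conditions $x\in U$ come from a fixed finite list, so they contribute only a constant factor. Evaluating the terms $t_l$ at the parameters gives a set $C\subseteq A$ of $O(n)$ *centres*, which we may assume is nonempty. For $c,c'\in C$ and $e\in\omega$ we have
$$v(u-c)>v(u-c')+e\iff v(u-c)>v(c-c')+e,\tag{$*$}$$
since either side implies $v(u-c')=v(c-c')$. So every inequality involving $u$ compares some $v(u-c)$ with a constant, and is decided by membership of $u$ in one ball. We must therefore count the possibilities for membership of $u$ in $O(n)$ given balls, together with the list of colours $(\chi_M(u-c))_{c\in C}$.

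Add to the given balls all nonempty sets of the forms
$$\{u:v(u-c)\ge v(c-c')\},\qquad\{u:v(u-c)>v(c-c')\}\qquad(c,c'\in C).$$
The first is the smallest ball containing $c$ and $c'$. The second is the largest ball containing $c$ but not $c'$. So each added ball is the smallest or the largest ball with its trace on $C$. Nonempty traces of balls are pairwise nested or disjoint, so there are fewer than $2|C|$ of them. Hence we have added fewer than $4|C|$ balls.

The resulting $O(n)$ balls cut $A$ into $O(n)$ cells, because the cell of a point is determined by the smallest of these balls containing it, if there is one.

Fix a cell. On it, the order relation between $v(u-c)$ and $v(c-c')$ is constant for all $c,c'\in C$. By $(*)$ with $e=0$, a single centre $c$ maximizes $v(u-c)$ throughout the cell. By Lemma 3, the one colour $\chi_M(u-c)$ then determines every $\chi_M(u-c')$. So each cell contributes at most $|Z:MZ|$ possibilities. ∎

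**Proof of part 2.** By (F2), the independence property would give $2^n$ patterns for $n$ instances, for every $n$. An $n$-grid gives $n^2$ patterns for $2n$ instances. Proposition 6 excludes both for large $n$. So $\mathcal A$ is NIP and, by (F1), its group sort has dp-rank at most one. The same then holds for $(A,(B_i)_{i<\omega})$. ∎

This completes the proof of the Theorem.

## 4. Complement: arbitrary chains in $\mathbb Z$

This section is not needed above.

**Theorem (Clausen).** *Let $B_i=n_i\mathbb Z$ be a strictly descending chain, with $n_0=1$ and $n_i>0$, and let $v$ be its valuation. Then $(\mathbb Z,0,1,+,v)$ is dp-minimal. It is distal if and only if the ratios $n_{i+1}/n_i$ are bounded.*

Here, like Clausen, we use two results of Simon. A binary relation $Q$ is *monotone* if $i'\le i$, $Q(i,j)$ and $j\le j'$ imply $Q(i',j')$.

- A linear order expanded by all unary predicates and all monotone relations eliminates quantifiers [S2, Proposition 4.1].
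- A dp-minimal theory is distal if and only if it has no infinite totally indiscernible set of singletons [S3].

*Proof.* Give $\Gamma$ all unary predicates and monotone relations. Put $\chi_m(y)=y/n_{v(y)}\bmod m$ and $\chi_m(0)=0$. Basic formulas are now Boolean combinations of conditions $\chi_m(t)=z$ and of relations of $\Gamma$ applied to value terms. Simon's first result replaces (F4).

For $i\le j$ put $q(i,j)=n_j/n_i$, with $n_\infty=0$ and $q(\infty,\infty)=1$. Each function $q\bmod m$ is definable in $\Gamma$. Indeed, write $n_i=p^{a_i}b_i$ with $p\nmid b_i$. Then $q\bmod p^e$ is determined by the unary data $b_i\bmod p^e$ and the monotone relations $a_i+h\le a_j$ for $h\le e$. Also, congruence conditions on terms are basic, since $t\equiv n_{v(t)}\chi_m(t)\pmod m$.

*Nearest centre.* In Lemma 3, with $i=\min(\gamma,\delta)$, dividing by $n_i$ now gives
$$\chi_m(u-c')=q(i,\gamma)\chi_m(u-c)+q(i,\delta)\chi_m(c-c').\tag{$**$}$$

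*Common coefficient.* Suppose $sy=n_ia$ with $i=v(sy)<\infty$. Then $y\in B_j$ if and only if $j\le i$ and $s\mid q(j,i)a$, and in that case $y/n_j=q(j,i)a/s$. So $v(y)$ and $\chi_m(y)$ are definable in $\Gamma$ from $v(sy)$ and $\chi_M(sy)$ whenever $sm\mid M$. This proves Lemma 4, with no clopen conditions.

*Elimination.* Follow Proposition 5, using $(**)$ and the basic condition $r\mid u$ in place of $u\in rU$. Only $E_{l,z}(\gamma)$ for finite $\gamma$ needs a new argument. The set $n_\gamma z+MB_\gamma$ meets exactly
$$d(\gamma)=|MB_\gamma+B_{\gamma+1}:B_{\gamma+1}|$$
cosets of $B_{\gamma+1}$. The condition $E_{l,z}(\gamma)$ says that fewer than $d(\gamma)$ of these contain one of the differences $w_j=t_j-t_l$. Now $w_j$ lies in one of them if and only if
$$v(w_j)\ge\gamma\quad\text{and}\quad q(\gamma,v(w_j))\chi_M(w_j)\equiv z\pmod{\gcd(M,q(\gamma,\gamma+1))}.$$
Also $w_j$ and $w_{j'}$ lie in the same coset if and only if $v(w_j-w_{j'})>\gamma$. These conditions are basic, and so are the unary conditions $d(\gamma)>h$ for $h\le n$. Hence $E_{l,z}$ is basic.

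*Counting.* If $x$ ranges over $\Gamma$, the instances are Boolean combinations of $O(n)$ initial segments and a fixed finite list of unary predicates.

For the group sort, follow Proposition 6. A monotone relation between $v(u-c)$ and a constant is decided by one ball. For a relation $Q(v(u-c),v(u-c'))$, two balls decide how its arguments compare, by $(*)$. If the arguments differ, the smaller is the constant $v(c-c')$. If they agree, $Q$ becomes a unary predicate.

So on each of $O(n)$ cells we need only determine the colours $\chi_M(u-c')$ and finitely many fixed unary predicates at the values $v(u-c')$. Let $c$ be a nearest centre for the cell, and put $\gamma=v(u-c)$. Let $\delta^-\le\gamma\le\delta^+$ be the closest values of the form $v(c-c')$, taking $\delta^-=0$ if none is at most $\gamma$. Both are constant on the cell. By $(**)$ and the identity $q(i,k)=q(i,j)q(j,k)$, everything is determined by

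- the colour $\chi_M(u-c)$,
- the unary predicates at $\gamma$, and
- the residues of $q(\delta^-,\gamma)$ and $q(\gamma,\delta^+)$ modulo $M$.

These have boundedly many possibilities. This gives the linear bound, and hence dp-minimality.

*Distality.* In an infinite totally indiscernible set of group elements, all differences of distinct elements have the same value $\gamma$. Then $B_\gamma/B_{\gamma+1}$ is infinite, which is impossible if the ratios are bounded.

Suppose the ratios are unbounded. Given $h\ge1$, put $L=(h+1)!$ and choose $i$ with $n_i>h$ and $n_{i+1}/n_i>h^2L^h$. Let $x_k=n_iL^k$ for $1\le k\le h$. Every combination $w=\sum r_kx_k$ with $|r_k|\le h$, not all zero, satisfies
$$v(w)=i,\qquad\chi_m(w)=0,\qquad v(w+c)=v(c),\qquad\chi_m(w+c)=\chi_m(c)$$
for $1\le m\le h$ and $0<|c|\le h$. These data are unchanged by permuting the $x_k$. Quantifier elimination and compactness now give an infinite totally indiscernible set. ∎
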